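\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dq}{\overline{\partial}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The Dirichlet canonical sheaf at arbitrary singularities]
{The canonical sheaf with Dirichlet boundary condition at arbitrary singularities}
\author{Claude}
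\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sheaf $\K_X^s$ of square-integrable holomorphic $n$-forms with a Dirichlet boundary condition is a basic object of the $L^2$-theory for $\dq$ on a singular complex space $X$ of pure dimension $n$. We determine it without any assumption on the singularities, both by an integrability condition and by an explicit formula on a resolution. In particular, it is always coherent. This decides Ruppenthal's alternative for isolated canonical Gorenstein singularities in every dimension, extends it to non-isolated singularities, and disproves a conjectured formula for $\K_X^s$. We also show that the $\dq_s$-complex need not be a resolution of $\K_X^s$, even on a normal hypersurface, and that its first cohomology group on a compact space is nevertheless finite-dimensional.
\end{abstract}

\maketitle

\section{Introduction}

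A complex manifold has one canonical sheaf, but a singular space has several, and two of them come from $L^2$-theory. Let $X$ be a Hermitian complex space of pure dimension $n$. On square-integrable forms on the regular part, $\dq$ has a maximal closed extension $\dq_w$, taken in the sense of distributions, and a minimal one $\dq_s$, obtained from forms that vanish near $\Sing X$. The kernel of $\dq_w$ on $(n,0)$-forms is the Grauert--Riemenschneider sheaf $\K_X$, which equals $\pi_*\K_M$ for every resolution $\pi:M\to X$ (see \cite{GR}). The kernel of $\dq_s$ is the subsheaf
$$\K_X^s\ \subset\ \K_X$$
introduced by Ruppenthal in \cite{R1}. By duality, it carries the obstructions to solving the $\dq_w$-equation for $(0,n)$-forms.

The known descriptions of $\K_X^s$ are partial and concern isolated singularities. In that case, by \cite{R1}, Theorems 1.9 and 1.10, the $\dq_s$-complex
\begin{equation}\label{eq:complex}
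0\to\K_X^s\hookrightarrow\F^{n,0}\overset{\dq_s}{\longrightarrow}\F^{n,1}\overset{\dq_s}{\longrightarrow}\F^{n,2}\longrightarrow\cdots
\end{equation}
is a fine resolution, and $\K_X^s=\pi_*\K_M(-D)$ for a suitable resolution and an unspecified divisor $D\geq Z-|Z|$, where $Z$ is the unreduced exceptional divisor. If $|Z|$ has no triple points, then
\begin{equation}\label{eq:conj}
\K_X^s\ =\ \pi_*\K_M(|Z|-Z),
\end{equation}
and it is conjectured in the introduction of \cite{R3} that \eqref{eq:conj} holds at all isolated singularities. More recently, Ruppenthal \cite{R4} proved that an isolated canonical Gorenstein singularity is either of the \emph{first kind}, $\K_X^s=\omega_X$, or of the \emph{second kind}, $\K_X^s=\mm\,\omega_X$. Here $\omega_X$ is the dualising sheaf and $\mm$ the maximal ideal. He determined the kind in dimension two.

\medskip
In this paper we remove all hypotheses on the singularities. To begin with:

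\begin{thm}\label{thm:coherent}
The sheaf $\K_X^s$ is coherent on every Hermitian complex space $X$ of pure dimension.
\end{thm}

This follows from an exact description. In Section \ref{sec:strat} we construct on any $X$ an \emph{adapted stratification}
$$\Sing X=S_{n-1}\supset S_{n-2}\supset\dots\supset S_0\supset S_{-1}=\emptyset$$
by analytic sets, in which $\Sigma_k=S_k\setminus S_{k-1}$ is empty or a manifold of dimension $k$. Let $d_k$ be the distance to $\Sigma_k$ in a local embedding. Let $\pi:M\to X$ be any resolution such that $\pi^{-1}(\Sing X)$ is a divisor with simple normal crossings and $\I_{S_k}\OO_M=\OO(-Z_k)$ is invertible for all $k$. For an irreducible analytic set $A\subset\pi^{-1}(\Sing X)$, let $k(A)$ be the least $k$ with $\pi(A)\subset S_k$. For a component $F$ of $\pi^{-1}(\Sing X)$, let $a_F$ be its multiplicity in $Z_{k(F)}$, and put
$$D:=\sum_F(a_F-1)F .$$
Finally, let $T$ be the union of those components $C$ of triple intersections $F_1\cap F_2\cap F_3$ for which $k(F_1)=k(F_2)=k(F_3)=k(C)$. Our main result is:

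\begin{thm}\label{thm:main}
Let $X$ be a Hermitian complex space of pure dimension $n$, let $U\subset X$ be open and $\omega\in\K_X(U)$. Then $\omega\in\K_X^s(U)$ if and only if, for every $k$,
\begin{equation}\label{eq:log3}
\frac{|\omega|^2}{d_k^2\,|\log d_k|^3}\quad\text{is integrable near each point of }\Sigma_k\cap U .
\end{equation}
Moreover,
\begin{equation}\label{eq:formula}
\K_X^s\ =\ \pi_*\big(\I_T\cdot\K_M(-D)\big).
\end{equation}
\end{thm}

If the singularities are isolated, one can take $S_k=\Sing X$ for all $k\geq0$. Then $D=Z-|Z|$, and $T$ is the whole triple locus of $|Z|$. So \eqref{eq:formula} differs from \eqref{eq:conj} precisely by the factor $\I_T$. The number three has a potential-theoretic origin. In logarithmic coordinates, a point on $m$ exceptional components becomes the end of the orthant $[0,\infty)^m$, and this end has positive capacity exactly when $m\geq3$.

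\medskip
Now let $X$ be Gorenstein with canonical singularities, so that $\K_X=\omega_X$ is invertible, and write $K_M=\pi^*K_X+\sum e_FF$. Call $F$ \emph{deficient} if $e_F+1<a_F$ and \emph{critical} if $e_F+1=a_F$. The next theorem generalises and sharpens \cite{R4}, Theorem 1.2.

\begin{thm}\label{thm:gor}
Let $X$ be Gorenstein with canonical singularities, not necessarily isolated. Then
$$\K_X^s\ =\ \I_Y\cdot\omega_X ,$$
where $Y\subset\Sing X$ is the following reduced analytic set: the union of the images of the deficient divisors and of those components of $T$ that lie on three critical divisors.

In particular, an isolated singularity is of the first kind if and only if the log canonical threshold $\lct(\mm)=\min_F (e_F+1)/a_F$ is at least $1$ and no three critical divisors have a common point.
\end{thm}

On the minimal resolution of a du Val singularity, all $e_F$ vanish and $Z$ is the fundamental cycle \cite{A}, which is reduced only in type $A$. So we recover \cite{R4}, Theorem 1.5. In dimension three, the triple points do matter:

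\begin{thm}\label{thm:triple}
The origin is an isolated canonical Gorenstein singularity of
$$X=\{z_1z_2z_3+z_1^4+z_2^4+z_3^4+z_4^4=0\}\subset\C^4 .$$
It is of the second kind, although it has a normal crossing resolution with $Z=|Z|$. Formula \eqref{eq:conj} fails for every resolution of this singularity.
\end{thm}

We then turn to the $\dq_s$-equation. Whether \eqref{eq:complex} is exact at arbitrary singularities is stated as an open problem in \cite{R2}, Section 2.2. The answer is negative.

\begin{thm}\label{thm:nonexact}
\emph{(i)} On the normal hypersurface
$$X=\{z_1^2+z_2^3+(y^5-x^4y)^3=0\}\subset\C^4,$$
the complex \eqref{eq:complex} is not exact at $\F^{3,1}_0$.

\emph{(ii)} For all $1\leq q\leq n-1$ there is a hypersurface in $\C^{n+1}$ on which \eqref{eq:complex} is not exact at $\F^{n,q}$.
\end{thm}

So the coherence of $\K_X^s$ does not by itself give finiteness theorems in positive degree. Our method does give one in degree one. We write $\overline H$ for reduced cohomology, that is, the kernel modulo the closure of the image.

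\begin{thm}\label{thm:finite}
Let $X$ be a compact Hermitian complex space of pure dimension $n$. Then $H^{n,1}_s(X)$ and $\overline H{}^{0,n-1}_w(X)$ are finite-dimensional, and
$$H^{0,n}_w(X)\ \cong\ H^0\big(M,\I_T\cdot\K_M(-D)\big)^* .$$
If $X$ is an irreducible projective threefold, then $\overline H{}^{0,q}_w(X)$ is finite-dimensional for all $q$.
\end{thm}

The last statement also uses the theorem of {\O}vrelid and Vassiliadou \cite{OV1} that $H^{p,1}_w(X)$ is finite-dimensional for irreducible projective $X$. We do not know whether $H^{0,q}_w(X)$ is finite-dimensional for all $q$ and all compact $X$. Even for threefolds, we do not prove that $\dq_w$ has closed range in degree $(0,2)$.

\medskip
Several ingredients have precedents. Our cut-off functions are those of Pardon and Stern \cite{PS} with one more logarithm, and the fact that double intersections impose no condition goes back to \cite{R1}. Ideals defined by integrability against logarithmic weights are the analytic adjoint ideal sheaves of Chan \cite{C}; Lemma \ref{lem:monomial} below is his normal crossing computation for the index $2$. The idea of deducing finiteness from pole bounds for auxiliary holomorphic objects appears in \cite{OV1}. The main new step is a characterisation of the whole domain of $\dq_s$ on $(n,0)$-forms by a Hardy condition (Theorem \ref{thm:domain}).

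\medskip
The paper is arranged as follows. Section \ref{sec:operators} recalls the two operators and contains a cut-off lemma, and Section \ref{sec:strat} provides adapted stratifications and charts. In Section \ref{sec:domain} we describe the domain of $\dq_s$ and deduce Theorems \ref{thm:coherent} and \ref{thm:main}. Canonical Gorenstein singularities are treated in Section \ref{sec:gor}. The last two sections contain the proofs of Theorems \ref{thm:nonexact} and \ref{thm:finite}.

\section{The operators $\dq_w$ and $\dq_s$}\label{sec:operators}

\subsection{The two $L^2$-complexes}

We use the notation of \cite{R4}. A Hermitian complex space is a reduced paracompact complex space whose regular part carries a metric that is locally induced by a smooth Hermitian metric in an embedding. Any two such metrics are locally equivalent.

Let $\CC^{p,q}(U)$ be the space of $(p,q)$-forms $f$ on $U\setminus\Sing X$ such that $f$ and its distributional derivative $\dq_wf$ are square-integrable on $K\setminus\Sing X$ for all compact $K\subset U$. It carries the topology of convergence in the graph norm on compact sets. Let $\F^{p,q}(U)$ be the closure of the subspace of forms whose support does not meet $\Sing X$, and let $\dq_s$ be the restriction of $\dq_w$ to it. The $\CC^{p,q}$ and $\F^{p,q}$ are sheaves of modules over the smooth functions, and
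$$\K_X=\ker\dq_w\subset\CC^{n,0},\qquad \K_X^s=\K_X\cap\F^{n,0}.$$
For compact $X$, we write $H^{p,q}_w(X)$ and $H^{p,q}_s(X)$ for the cohomology of $\CC^{p,*}(X)$ and $\F^{p,*}(X)$.

Resolutions $\pi:M\to X$ are assumed to be biholomorphic over the regular part. Let $\gamma$ be the pull-back of the metric, which is smooth and semi-positive on $M$. Let $f\in\CC^{n,q}$. In coordinates $w$ on $M$, write $\pi^*f=\alpha\wedge dw$, where $dw=dw_1\wedge\dots\wedge dw_n$. Up to a dimensional constant, $\pi^*(|f|^2dV)=|\alpha|_\gamma^2\,d\lambda$, with $\lambda$ the Lebesgue measure. Hence, for $(1,0)$-vector fields $\xi_i$,
\begin{equation}\label{eq:pointwise}
|\alpha(\bar\xi_1,\dots,\bar\xi_q)|^2\,d\lambda\ \lesssim\ |\xi_1|_\gamma^2\cdots|\xi_q|_\gamma^2\ \pi^*(|f|^2dV).
\end{equation}
In particular, $\pi^*f$ and $\pi^*\dq_wf$ have locally square-integrable coefficients on $M$. So the equation $\dq\pi^*f=\pi^*\dq_wf$ holds across the exceptional set (\cite{D}, Chapter VIII, Lemma 7.3).

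\subsection{A Hardy condition}

Let $S$ be a nowhere dense analytic subset of an open set $U\subset X$. Locally, put $d=(\sum|g_i|^2)^{1/2}$ for generators $g_i$ of $\I_S$. Near a smooth point of $S$, this is comparable to the distance to $S$. We say that a form $u$ satisfies \emph{condition} (H) \emph{along} $S$ if
\begin{equation}\tag{H}
\frac{|u|^2\,dV}{\big(d\,\log(1/d)\,\log\log(1/d)\big)^2}
\end{equation}
has finite integral near each point of $S$.

\begin{lem}\label{lem:cutoff}
If $u\in\CC^{p,q}(U)$ satisfies \emph{(H)} along $S$ and $u|_{U\setminus S}\in\F^{p,q}(U\setminus S)$, then $u\in\F^{p,q}(U)$.
\end{lem}

\begin{proof}
The claim is local, so assume that $d<e^{-e}$ on $U$ and that the integral of (H) over $U$ is finite. Let $\rho:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $\mu_j=\rho(\log\log\log(1/d)-j)$. As $\mu_j$ vanishes near $S$, we have $\mu_ju\in\F^{p,q}(U)$. The function $d$ is locally Lipschitz, so
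$$|\dq\mu_j|\lesssim\big(d\,\log(1/d)\,\log\log(1/d)\big)^{-1}$$
uniformly in $j$. Off $S$, we have $\mu_j\to1$ and $\dq\mu_j\to0$ pointwise. Dominated convergence gives $\mu_ju\to u$ in $\CC^{p,q}(U)$.
\end{proof}

\section{Adapted stratifications}\label{sec:strat}

\subsection{Construction}

Let $S\subset\Sing X$ be analytic. A \emph{resolution of $S$} is a resolution $\pi:M\to X$ such that $\I_S\OO_M=\OO(-Z)$ and $E=|Z|$ has simple normal crossings. Such resolutions exist, also simultaneously for finitely many $S$ (see \cite{BM}, \cite{W}). A \emph{face} of $E$ is a connected component of an intersection of one or more components of $E$. The \emph{depth} of $p\in E$ is the number of components through $p$.

\begin{defn}
A chain of analytic sets $\Sing X=S_{n-1}\supset\dots\supset S_{-1}=\emptyset$ is an \emph{adapted stratification} if, for each $k$, the set $\Sigma_k=S_k\setminus S_{k-1}$ is empty or a manifold of pure dimension $k$, and there is a resolution $\pi_k$ of $S_k$ such that
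$$\pi_k:\ C\cap\pi_k^{-1}(\Sigma_k)\longrightarrow\Sigma_k$$
is a submersion for every face $C$.
\end{defn}

\begin{lem}
Every $X$ has an adapted stratification.
\end{lem}

\begin{proof}
Suppose that $S_k$ is constructed and $\dim S_k\leq k$. Choose a resolution $\pi_k$ of $S_k$. For each face $C$, the set where $\pi_k|_C$ has rank less than $k$ is analytic. By Remmert's theorem, its image is analytic of dimension less than $k$. These images form a locally finite family, because $\pi_k$ is proper. Let $S_{k-1}$ be their union together with $\Sing S_k$ and the components of $S_k$ of dimension less than $k$.
\end{proof}

\subsection{Logarithmic coordinates}

Let $\pi$ be any resolution of a set $S$, and let $p\in E$ have depth $m$. Consider coordinates $w$ centred at $p$, defined near the closure of the unit polydisc $P$, in which
$$Z=\dv(w^a),\qquad w^a=w_1^{a_1}\cdots w_m^{a_m},\quad a_j\geq1 .$$
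All multi-indices lie in $\mathbb{Z}^m$, and $\one=(1,\dots,1)$. Write $w''=(w_{m+1},\dots,w_n)$ and $w_j=e^{-t_j+i\theta_j}$ for $j\leq m$, so that $t\in Q:=[0,\infty)^m$. With $|t|=t_1+\dots+t_m$, put
$$d\nu=dt\,d\theta\,d\lambda(w'')=\frac{d\lambda(w)}{|w^{\one}|^2},\qquad W(t)=\frac{1}{(e+|t|)^2\log^2(e+|t|)} .$$

For $(n,0)$-forms, $|u|^2dV$ does not depend on the metric. So it makes sense to say that an $(n,0)$-form $\eta$ on $M$ satisfies (H) at a point of $E$. Since $\pi$ is proper, a form $u$ on $X$ satisfies (H) along $S$ if and only if $\pi^*u$ satisfies (H) at each point of $E$. We always write
\begin{equation}\label{eq:h}
\eta=h\;w^{a-\one}dw .
\end{equation}
As $d\circ\pi$ is comparable to $|w^a|$, condition (H) at a point of $E\cap\overline P$ means that $|h|^2W\,d\nu$ is integrable near that point.

\begin{lem}\label{lem:monomial}
Let $T_E$ be the set of points of depth at least three. For a germ $\eta$ of a holomorphic $n$-form at $p\in E$, the following are equivalent:
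\begin{enumerate}
\item[(a)] $\eta$ satisfies \emph{(H)} at $p$;
\item[(b)] $|\eta|^2d^{-2}|\log d|^{-3}dV$ is integrable near $p$;
\item[(c)] $\eta\in\I_{T_E}\cdot\K_M(E-Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Expand $h=\sum_\ell h_\ell(w'')w^\ell$ in a Laurent series. After rescaling a small polydisc to $P$, the integrals in (a) and (b) are comparable to
$$\sum_\ell\|h_\ell\|_{L^2}^2\int_Qe^{-2\ell\cdot t}\,W'(t)\,dt ,$$
where $W'=W$ and $W'=(e+|t|)^{-3}$, respectively. In both cases, the integral over $Q$ is finite exactly if all $\ell_j\geq0$ and at most two of them are zero, and it is bounded uniformly for such $\ell$. The corresponding monomials $w^\ell$ are exactly the holomorphic ones that vanish on $T_E$.
\end{proof}

\subsection{Adapted charts}

Now take $S=S_k$ and $\pi=\pi_k$. A chart as above is \emph{adapted, with constant} $\Lambda$, if $\overline P$ lies over $X\setminus S_{k-1}$ and
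\begin{equation}\label{eq:adapted}
\big|w_j\,\partial/\partial w_j\big|_\gamma\ \leq\ \Lambda\,|w^a|\quad\text{on }P,\qquad j=1,\dots,m .
\end{equation}

\begin{lem}\label{lem:charts}
Each $p\in E$ over $\Sigma_k$ is the centre of arbitrarily small adapted charts.
\end{lem}

\begin{proof}
Choose ambient coordinates $(y,z)\in\C^k\times\C^{N-k}$, centred at $\pi(p)$, with $\Sigma_k=\{z=0\}$. The map $y\circ\pi$ is a submersion on the smallest face through $p$. So its components can be taken, up to scaling, as some of the coordinates $w''$. Then $\partial/\partial w_j$ annihilates $y\circ\pi$ for $j\leq m$. Each $z_i\circ\pi$ is divisible by $w^a$, and so is its derivative along $w_j\partial/\partial w_j$. This gives \eqref{eq:adapted}.
\end{proof}

\section{The domain of $\dq_s$ on $(n,0)$-forms}\label{sec:domain}

Here we prove the following result and deduce Theorems \ref{thm:coherent} and \ref{thm:main} from it. Note that $\Sigma_k$ is an analytic subset of $X\setminus S_{k-1}$.

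\begin{thm}\label{thm:domain}
A form $u\in\CC^{n,0}(U)$ belongs to $\F^{n,0}(U)$ if and only if it satisfies \emph{(H)} along $\Sigma_k\cap U$ for every $k$.
\end{thm}

\subsection{Hardy inequalities on the orthant}

Let $\ell\in\mathbb{Z}^m$, and let $c$ be a function on $Q$, of class $W^{1,2}$ on bounded subsets, with
$$\E_\ell(c):=\int_Q|\nabla c|^2e^{-2\ell\cdot t}\,dt<\infty .$$
We need four classical inequalities.

\begin{lem}\label{lem:hardy}
The following hold with absolute constants.
\begin{enumerate}
\item[(i)] If $m=1$ and $\ell>0$, then $\int_Q|c|^2e^{-2\ell t}\lesssim\E_\ell(c)+\int_0^1|c|^2e^{-2\ell t}$.
\item[(ii)] If $m=1$ and $\ell<0$, there is $c(\infty)\in\C$ with $\int_Q|c-c(\infty)|^2e^{-2\ell t}\lesssim\E_\ell(c)$.
\item[(iii)] If $m\leq2$ and $\ell=0$, then $\int_Q|c|^2W\lesssim\E_0(c)+\int_{|t|\leq1}|c|^2$.
\item[(iv)] If $m=3$ and $\ell=0$, there is $c(\infty)\in\C$ with $\int_Q|c-c(\infty)|^2W\lesssim\E_0(c)$.
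\end{enumerate}
\end{lem}

\begin{proof}
In (i), multiply $c$ by a fixed cut-off function that vanishes at $0$ and equals $1$ on $[1,\infty)$. If $c(0)=0$, then $ce^{-\ell t}$ is the convolution of $c'e^{-\ell t}$ with a kernel of $L^1$-norm $1/\ell$, and Young's inequality applies. The same argument, with $c(t)-c(\infty)=-\int_t^\infty c'$, gives (ii).

For $m=1$, (iii) follows from Hardy's inequality $\int|c|^2t^{-2}\leq4\int|c'|^2$ for $c(0)=0$. For $m=2$, apply that inequality on each ray, with the logarithm of the radius as variable, and use the Poincar\'e inequality on a bounded set.

For (iv), extend $c$ evenly to $\R^3$. A function on $\R^3$ with square-integrable gradient differs by a constant from a limit of test functions in the Dirichlet norm. Such limits $\tilde c$ satisfy $\int|\tilde c|^2\|t\|^{-2}\leq4\int|\nabla\tilde c|^2$.
\end{proof}

We call $(m,\ell)$ a \emph{trace index} if it is as in (ii) or (iv). For a trace index, $\int_QWe^{-2\ell\cdot t}=\infty$. So $c(\infty)$ is the only constant with $\int_Q|c-c(\infty)|^2We^{-2\ell\cdot t}<\infty$. In particular, it is linear in $c$, and it vanishes if $c$ has bounded support. The lemma also gives
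\begin{equation}\label{eq:cinfty}
|c(\infty)|^2\ \lesssim\ \E_\ell(c)+\int_{|t|\leq1}|c|^2 .
\end{equation}

\subsection{Traces}

Fix $k$, let $\pi=\pi_k$, and let $u\in\CC^{n,0}(U)$. Take an adapted chart of depth $m$ over $U$. Norms of forms are taken over $\pi(\overline P)$. Write $\pi^*u$ as in \eqref{eq:h}, and expand $h$ in a Fourier series in $\theta$, normalised as
$$h=\sum_{\ell\in\mathbb{Z}^m}h_\ell(t,w'')\,w^\ell .$$
For $j\leq m$, the corresponding coefficients of $\bar w_j\,\partial h/\partial\bar w_j$ are $-\frac12\partial h_\ell/\partial t_j$. By \eqref{eq:pointwise} and \eqref{eq:adapted},
$$|\bar w_j\,\partial h/\partial\bar w_j|^2\,d\nu\ \lesssim\ \Lambda^2\,\pi^*(|\dq_wu|^2dV).$$
With Parseval's identity we obtain
\begin{equation}\label{eq:energy}
\int_P|h|^2|w^a|^2d\nu\lesssim\|u\|^2,\qquad\sum_\ell\int\E_\ell(h_\ell)\,d\lambda(w'')\lesssim\Lambda^2\|\dq_wu\|^2 .
\end{equation}
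For a trace index we can therefore define the \emph{trace} $\tau_\ell(w''):=h_\ell(\infty,w'')$ for almost all $w''$. By \eqref{eq:cinfty},
\begin{equation}\label{eq:trace}
\|\tau_\ell\|_{L^2}\ \lesssim\ \|u\|+\Lambda\|\dq_wu\| ,
\end{equation}
with a constant that depends only on $n$, $a$ and $\ell$. If $m=1$ and $\ell\leq-a$, the first inequality in \eqref{eq:energy} shows that $h_\ell$ is square-integrable in $t$, so that $\tau_\ell=0$. Put
$$h^*=\sum_{\ell=1-a}^{-1}\tau_\ell\,w_1^\ell\quad(m=1),\qquad h^*=\tau_0\quad(m=3),\qquad h^*=0\quad(m\neq1,3).$$

\begin{lem}\label{lem:key}
If $\pi^*u$ satisfies \emph{(H)} at all points of $E\cap\overline P$ of depth less than $m$, then
$$\int_P|h-h^*|^2\,W\,d\nu<\infty .$$
\end{lem}

\begin{proof}
For $j\leq m$ and $R<\infty$, the closure of $\{t_j\leq R\}$ in $M$ is compact and contains no point of depth $m$. So the hypothesis gives
\begin{equation}\label{eq:slab}
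\int_{\{t_j\leq R\}}|h|^2\,W\,d\nu<\infty .
\end{equation}
If $m=1$, apply Lemma \ref{lem:hardy} (i), (ii), (iii) to the $h_\ell$, integrate over $w''$ and sum over $\ell$. As $W\leq1$, the claim follows from \eqref{eq:energy} and \eqref{eq:slab}.

Let $m\geq2$. First take $\ell\neq0$, and choose $j$ with $\ell_j\neq0$. We claim that
\begin{equation}\label{eq:mode}
\int_P|h_\ell w^\ell|^2W\,d\nu\ \lesssim\ \int\E_\ell(h_\ell)\,d\lambda(w'')+\int_{\{t_j\leq1\}}|h_\ell w^\ell|^2W\,d\nu ,
\end{equation}
uniformly in $\ell$. Regard $h_\ell$ as a function of $t_j$, with the other variables fixed. The weight $W_j=W|_{t_j=0}$ does not depend on $t_j$. It satisfies $W\leq W_j\leq1$ everywhere and $W_j\lesssim W$ on $\{t_j\leq1\}$. So if $\ell_j>0$, then \eqref{eq:mode} follows from (i), multiplied by $W_j$. If $\ell_j<0$, use \eqref{eq:slab} for an index different from $j$ and all $R$. It shows that $\int|h_\ell|^2We^{-2\ell_jt_j}dt_j<\infty$ for almost all values of the other variables. Hence the constant in (ii) is zero, and \eqref{eq:mode} follows again. By \eqref{eq:energy} and \eqref{eq:slab}, the right-hand sides of \eqref{eq:mode} have a finite sum over $\ell\neq0$.

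It remains to treat $h_0$. For $m=2$ use (iii), and for $m=3$ use (iv). For $m\geq4$, apply (iv) in the variables $(t_1,t_2,t_3)$. The constant vanishes for almost all values of the other variables, by \eqref{eq:slab} with $j=4$. Since $W(t)\leq W(t_1,t_2,t_3)$, we get $\int_P|h_0|^2W\,d\nu\lesssim\int\E_0(h_0)\,d\lambda(w'')<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:domain}]
Suppose that $u$ satisfies (H) along all $\Sigma_k\cap U$. Trivially, $u$ is a section of $\F^{n,0}$ over the manifold $U\setminus S_{n-1}$. If it is a section over $U\setminus S_k$, then it is one over $U\setminus S_{k-1}$, by Lemma \ref{lem:cutoff}. Descending induction on $k$ gives $u\in\F^{n,0}(U)$.

Conversely, let $u\in\F^{n,0}(U)$ and fix $k$. For a form whose support does not meet $\Sing X$, the function $h$ vanishes for large $|t|$, and so all traces vanish. By \eqref{eq:trace}, the traces of $u$ vanish too, in every adapted chart. Thus $h^*=0$. Lemmas \ref{lem:charts} and \ref{lem:key} now show, by induction on the depth, that $\pi_k^*u$ satisfies (H) at every point over $\Sigma_k\cap U$.
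\end{proof}

\subsection{Proof of Theorems \ref{thm:coherent} and \ref{thm:main}}

Let $\pi$ be as in the introduction. It is a resolution of each $S_k$. Let $\omega\in\K_X(U)$. By Theorem \ref{thm:domain} and Lemma \ref{lem:monomial}, the following are equivalent: $\omega\in\K_X^s(U)$; condition \eqref{eq:log3} holds for all $k$; and
\begin{equation}\label{eq:levelk}
\pi^*\omega\ \text{ is a section of }\ \I_{T_{|Z_k|}}\cdot\K_M(|Z_k|-Z_k)\ \text{ over }U\setminus S_{k-1}\ \text{ for all }k .
\end{equation}

The components of $Z_k$ that meet $\pi^{-1}(X\setminus S_{k-1})$ are the $F$ with $k(F)=k$. The components of the triple locus of $|Z_k|$ that meet this open set are the components $C$ of $T$ with $k(C)=k$. The open set is dense in each such $F$ and $C$. So \eqref{eq:levelk} says two things. First, $\pi^*\omega$ vanishes to order at least $a_F-1$ along each $F$. Second, after division by the equations of the divisors $(a_F-1)F$ with $F\supset C$, it still vanishes on $C$, for each component $C$ of $T$. As $C$ lies on exactly three components of $\pi^{-1}(\Sing X)$, dividing by the rest of $D$ does not affect the second condition. This proves \eqref{eq:formula}.

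Theorem \ref{thm:coherent} follows by Grauert's direct image theorem. \qed

\section{Canonical Gorenstein singularities}\label{sec:gor}

\subsection{Proof of Theorem \ref{thm:gor}}

For $\eta\in\K_X(U)$, let $B_k(\eta)$ be the set of points of $\Sigma_k\cap U$ near which the integrability in \eqref{eq:log3} fails. We claim that $B_k(\eta)$ is a union of connected components of $\Sigma_k\cap U$. Apply Lemma \ref{lem:monomial} to $\pi_k$. By the identity theorem, the points over $\Sigma_k\cap U$ at which condition (c) fails form a union of connected components of sets $C\cap\pi_k^{-1}(\Sigma_k\cap U)$, with $C$ a face. On each such component, $\pi_k$ is a proper submersion, so its image is open and closed in $\Sigma_k\cap U$. This proves the claim.

Let $\omega$ generate $\omega_X=\K_X$ on $U$, let $g\in\OO(U)$, and let $\Sigma$ be a connected component of $\Sigma_k\cap U$. If $g|_\Sigma=0$, then $|g|\lesssim d_k$ locally along $\Sigma$, so $B_k(g\omega)$ does not meet $\Sigma$. Otherwise $g$ is a unit at some point of $\Sigma$, and the claim gives $B_k(g\omega)\cap\Sigma=B_k(\omega)\cap\Sigma$. By Theorem \ref{thm:main}, therefore,
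$$g\omega\in\K_X^s(U)\quad\Longleftrightarrow\quad g=0\ \text{ on }\ \bigcup_k\overline{B_k(\omega)} .$$

Now apply Lemma \ref{lem:monomial} to $\pi$. As $\dv\pi^*\omega=\sum e_FF$ has normal crossings, condition (c) fails at a point over $\Sigma_k$ exactly if the point lies on a deficient divisor with $k(F)=k$, or on three critical ones with $k(F)=k$. Taking images and closures, we find $\bigcup_k\overline{B_k(\omega)}=Y\cap U$. The statement on isolated singularities is the special case in which $Y$ is empty or a point. \qed

\subsection{Proof of Theorem \ref{thm:triple}}

Let $X_1$ be the strict transform of $X$ in the blow-up of $\C^4$ at $0$, and let $s$ be a local equation of the exceptional divisor $\mathbb{P}^3$. Locally,
$$X_1=\{x_1x_2x_3+sg=0\},$$
where $x_1,x_2,x_3$ are local equations of three coordinate planes in $\mathbb{P}^3$ and $g$ is one of the Fermat quartic. These four surfaces have normal crossings and no common point. On $X_1\cap\{s=0\}$ there are three cases.
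\begin{itemize}
\item If $g\neq0$, then $X_1$ is smooth and $s=-x_1x_2x_3/g$.
\item If $g$ and exactly one $x_i$ vanish, then $X_1$ is smooth and $s$ is a coordinate on it.
\item At each of the twelve points where $g$ and two of the $x_i$ vanish, $X_1$ is an ordinary double point. After relabelling and absorbing a unit, its equation is $x_1x_2=sg$.
\end{itemize}
In particular, $0$ is an isolated, hence normal, hypersurface singularity.

Let $M$ be the blow-up of $X_1$ at the twelve points. In the standard charts over such a point, $s$ is a product of at most three distinct coordinates. So $M$ resolves the singularity, and $Z=\dv(s)$ is reduced with simple normal crossings. Its components are twelve quadrics and the transforms of three planes. By adjunction, $e_F=1$ for the quadrics and $e_F=0$ for the planes. Thus the singularity is canonical, and the three planes are critical. They meet at $[0:0:0:1]$, so $\K_X^s=\mm\,\omega_X$ by Theorem \ref{thm:gor}.

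Let $\omega$ generate $\omega_X$. Since $Z$ is reduced, $|\omega|^2\|z\|^{-2c}$ is integrable near $0$ for all $c<1$. Therefore, on any resolution, $\omega$ vanishes along each exceptional divisor $F$ to order at least $\operatorname{ord}_F(\mm)-1$. So the right-hand side of \eqref{eq:conj} is always $\omega_X$. \qed

\begin{rem}
In the arXiv version of \cite{OV2}, Theorem 1.2 is stated with $D=Z-|Z|$ in all dimensions. Together with the duality pairing in the introduction of that paper, it would give $\K_X^s=\K_X$ in our example. So that statement needs \eqref{eq:conj} as a hypothesis, as in \cite{R3}.

For this reason we add a direct check that $\omega\notin\K_X^s$. Take an adapted chart at the common point of the three planes, where $\pi^*\omega=h\,dw$ with $h(0)\neq0$. Put $s_j=t_j/|t|$. Let $\vartheta\geq0$ be a non-zero test function on the open simplex $\{s_1,s_2>0,\ s_1+s_2<1\}$, and let $\kappa$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Consider
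$$\beta=\kappa(|t|)\,\vartheta(s_1,s_2)\,\frac{\dq s_1\wedge\dq s_2}{w_1w_2w_3}.$$
This form has compact support in $X$, and $\dq\beta$ is smooth with compact support in the regular part. Up to a constant, $|\beta|^2dV$ is the product of $\beta\wedge\bar\beta$ with the fundamental form of $\gamma$. So \eqref{eq:adapted} gives $\|\beta\|^2\lesssim\int_{|t|\geq1}|t|^{-4}dt<\infty$. If $\omega$ were in $\K_X^s$, Stokes' theorem for the approximating forms would yield $\int\omega\wedge\dq\beta=0$. But integration over $\theta$ shows that this integral is a non-zero multiple of $h(0)\int\vartheta$.
\end{rem}

\section{Obstructions to solving the $\dq_s$-equation}

This section contains the proof of Theorem \ref{thm:nonexact}.

\subsection{A normal hypersurface}

Put $G=y^5-x^4y$ and $\zeta=(x,y,z_1,z_2)$. The singular set of $X=\{z_1^2+z_2^3+G^3=0\}$ is $\{z_1=z_2=G=0\}$. It consists of five lines $\Gamma_0,\dots,\Gamma_4$, where $\Gamma_0$ is the $x$-axis. As it has codimension two, $X$ is normal. The sheaf $\omega_X$ is generated by
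$$\omega=\frac{dx\wedge dy\wedge dz_2}{z_1}.$$

Near a point of $\Gamma_i\setminus\{0\}$, the function $G$ is a coordinate, and $X$ is the product of a $D_4$-singularity with a disc. The product of the minimal resolution with the disc shows that there the stratification $S_2=S_1=\Gamma_i$, $S_0=\emptyset$ is adapted. The central curve gives a divisor with $e_F=0$ and $a_F=2$. By Theorem \ref{thm:gor},
\begin{equation}\label{eq:D4}
\K_X^s=\I_{\Gamma_i}\cdot\omega_X\quad\text{near }\Gamma_i\setminus\{0\}.
\end{equation}

Next, $X$ is a double cover of $(x,y,z_2)$-space, and $|\omega|^2dV$ is a constant multiple of $|z_2^3+G^3|^{-1}d\lambda$ on each sheet. By scaling, $\int_\C|z_2^3+G^3|^{-1}d\lambda(z_2)$ is a finite multiple of $|G|^{-1}$. Hence
\begin{equation}\label{eq:int}
\int_{X\cap\{\|\zeta\|<1\}}\frac{|x^3\omega|^2}{\|\zeta\|^4}\,dV\ \lesssim\ \int_{|x|,|y|<1}\frac{|x|^2}{|G(x,y)|}\,d\lambda\ <\ \infty ,
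\end{equation}
because the last integrand is homogeneous of degree $-3$ and $G$ has only simple factors.

Let $\chi$ be the pull-back to $\C^4\setminus\{0\}$ of a smooth function on $\mathbb{P}^3$ that equals $1$ near $[\Gamma_0]$ and $0$ near $[\Gamma_1],\dots,[\Gamma_4]$. The closed form
$$f=\dq\chi\wedge x^3\omega$$
vanishes near $\Sing X\setminus\{0\}$. Since $|\dq\chi|\lesssim\|\zeta\|^{-1}$, the form $f/\|\zeta\|$ is square-integrable near $0$ by \eqref{eq:int}. So $f\in\F^{3,1}_0$ by Lemma \ref{lem:cutoff}.

Suppose that $f=\dq_su$ near $0$. Then $\chi x^3\omega-u=g\omega$, where $g$ is holomorphic on the regular part, and hence on $X$ near $0$. Near $\Gamma_0\setminus\{0\}$ we have $u=(x^3-g)\omega$, and near the other punctured lines $u=-g\omega$. These are sections of $\K_X^s$. By \eqref{eq:D4}, $g=x^3$ on $\Gamma_0$ and $g=0$ on $\Gamma_1,\dots,\Gamma_4$. Extend $g$ to a germ on $\C^4$ and restrict it to the plane $z_1=z_2=0$. The restriction vanishes on four lines, hence to order at least four at the origin. This contradicts $g|_{\Gamma_0}=x^3$ and proves (i).

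\subsection{Higher degrees}

Let $1\leq q\leq n-1$, $G=x_1^{2q+2}+\dots+x_{q+1}^{2q+2}$, and
$$X=\{z^2=G(x)^3\}\subset\C^n\times\C .$$
On the regular part $\{G\neq0\}$, we have $dz=\pm\frac32G^{1/2}dG$. So near every point of $X$ the metric is equivalent to $\sum|dx_j|^2$. Consequently, multiplication by $dx_1\wedge\dots\wedge dx_n$ is an isomorphism of complexes $\F^{0,*}\to\F^{n,*}$. By \cite{R2}, Corollary 1.2, the $q$-th cohomology sheaf of $\F^{0,*}$ has the same stalks as $R^q\pi_*\OO_M$, on any Hermitian complex space.

The normalisation of $X$ is $X'\times\C^{n-q-1}$, where $X'=\{v^2=G\}$ has dimension $q+1$ and an isolated singularity. Its equation is weighted homogeneous, with degree $2q+2$ equal to the sum of the weights. So the generator of $\omega_{X'}$ is $\C^*$-invariant, and therefore not square-integrable near $0$. For a resolution $\pi'$ of $X'$, one has $\dim(R^q\pi'_*\OO)_0=\dim(\omega_{X'}/\K_{X'})_0$ (see \cite{Y}), and this is not zero. Taking the product with $\C^{n-q-1}$, we get $(R^q\pi_*\OO_M)_0\neq0$. This proves (ii). \qed

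\section{A finiteness theorem}

We finally prove Theorem \ref{thm:finite}. Let $X$ be compact, and put
$$V=\{u\in\CC^{n,0}(X):\ \dq_wu\in\F^{n,1}(X)\}.$$
The kernel of $H^{n,1}_s(X)\to H^{n,1}_w(X)$ is a quotient of $V/\F^{n,0}(X)$, and $H^{n,1}_w(X)\cong H^1(M,\K_M)$ is finite-dimensional by \cite{R1}, Theorem 1.5. In view of Theorem \ref{thm:domain}, it therefore suffices to show, for each $k$, that the forms satisfying (H) along $\Sigma_k$ have finite codimension in $V$. Fix $k$, and let $\pi=\pi_k$.

\subsection{The traces are holomorphic}

\begin{lem}\label{lem:holo}
For $u\in V$, the traces in any adapted chart are holomorphic.
\end{lem}

\begin{proof}
Fix a trace index $(m,\ell)$, an index $j>m$ and a test function $\psi(w'')$. For $f\in\CC^{n,1}(X)$, write
$$\pi^*f=\sum_if_i\,d\bar w_i\wedge w^{a-\one}dw,\qquad f_{ij}=\frac{\partial f_j}{\partial\bar w_i}-\frac{\partial f_i}{\partial\bar w_j}.$$
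Let $i\leq m$. By \eqref{eq:pointwise} and \eqref{eq:adapted}, the $L^2(d\nu)$-norms of $w^af_j$, $\bar w_if_i$ and $\bar w_if_{ij}$ are bounded by a multiple of $\|f\|+\|\dq_wf\|$. Put $c_f(t)=\int(f_j)_\ell\,\psi\,d\lambda(w'')$, where the subscript $\ell$ denotes Fourier coefficients as before. Then
$$-\frac12\frac{\partial c_f}{\partial t_i}=\int\Big((\bar w_if_{ij})_\ell\,\psi-(\bar w_if_i)_\ell\,\frac{\partial\psi}{\partial\bar w_j}\Big)\,d\lambda(w''),$$
and so $\E_\ell(c_f)\lesssim\|f\|^2+\|\dq_wf\|^2$. By \eqref{eq:cinfty}, $f\mapsto c_f(\infty)$ is a continuous linear functional on $\CC^{n,1}(X)$. It vanishes on forms supported away from $\Sing X$, hence on $\F^{n,1}(X)$.

For $f=\dq_wu$ we have $f_j=\partial h/\partial\bar w_j$. Therefore
$$0=c_f(\infty)=-\int\tau_\ell\,\frac{\partial\psi}{\partial\bar w_j}\,d\lambda(w'').$$
So $\dq\tau_\ell=0$ in the sense of distributions.
\end{proof}

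Let $C$ be a face of codimension $m\in\{1,3\}$ that meets $\pi^{-1}(\Sigma_k)$, and let $F_1,\dots,F_m$ be the components of $E$ containing it. Let $C^\circ$ be the set of points of $C$ of depth $m$ over $\Sigma_k$. Its complement in $C$ is analytic and nowhere dense. Let $u\in V$. If $m=3$, assume that $\pi^*u$ satisfies (H) at all points of depth at most two over $\Sigma_k$.

In an adapted chart centred on $C^\circ$, the form $\eta=h^*w^{a-\one}dw$ is holomorphic by Lemma \ref{lem:holo}, and $\pi^*u-\eta$ satisfies (H) by Lemma \ref{lem:key}. So by Lemma \ref{lem:monomial}, the germs of $\eta$ along $C^\circ$ are independent of the chart modulo $\I_{T_E}\cdot\K_M(E-Z)$.

If $m=3$, let $\ell=0$. If $m=1$, let $1-a\leq\ell\leq-1$, and assume that $\tau_j=0$ along $C^\circ$ for all $j<\ell$; by the above, this condition does not depend on the charts. In both cases, the leading terms $\tau_\ell\,w^{\ell+a-\one}dw$ patch to a holomorphic section $\sigma(u)$ over $C^\circ$ of the line bundle
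$$L=\K_M\Big(-\sum_{j=1}^m(\ell_j+a_j-1)F_j\Big)\Big|_C .$$
This section depends linearly on $u$.

\subsection{The traces have bounded poles}

\begin{lem}\label{lem:poles}
The sections $\sigma(u)$ lie in a finite-dimensional space.
\end{lem}

\begin{proof}
Let $p_0\in C$. Choose coordinates $\zeta$ on a small ball around $p_0$ with
$$E=\{\zeta_1\cdots\zeta_{m'}=0\},\qquad C=\{\zeta_1=\dots=\zeta_m=0\}.$$
Embed a neighbourhood of $\pi(p_0)$ in $\C^N$, so small that the ideals of $S_k$ and $S_{k-1}$ have finitely many generators on it. We may assume that it contains the image of the ball. Pick $p_1\in C^\circ$ in the ball, and choose:
\begin{itemize}
\item $k$ linear functions $y$ and $N-k$ generators $z$ of the ideal of $S_k$, such that the Jacobian determinant $\delta$ of $(y,z)$ does not vanish at $\pi(p_1)$;
\item a generator $g$ of the ideal of $S_{k-1}$ with $g(\pi(p_1))\neq0$;
\item a set $\tilde\zeta$ of $n-m-k$ of the coordinates $\zeta$, such that the Jacobian determinant $J$ of $\Phi=(\zeta_1,\dots,\zeta_m,\,y\circ\pi,\,\tilde\zeta)$ does not vanish at $p_1$.
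\end{itemize}
The last choice is possible because the stratification is adapted. The holomorphic function
$$\Delta=J\cdot\big((\delta g)\circ\pi\big)\cdot\zeta_{m+1}\cdots\zeta_{m'}$$
does not vanish identically on $C$ near $p_0$, and $C\cap\{\Delta\neq0\}\subset C^\circ$.

Let $p\in C$ be close to $p_0$, with $\varepsilon:=|\Delta(p)|>0$. The following constants do not depend on $p$ or $u$. We have $\|\Phi'(p)^{-1}\|\lesssim\varepsilon^{-1}$, and the second derivatives of $\Phi$ are bounded. Hence, on a ball around $p$ whose radius is a small multiple of $\varepsilon$, the map $\Phi$ is injective, $\|(\Phi')^{-1}\|\lesssim\varepsilon^{-1}$ and $|\Delta|\geq\varepsilon/2$. The image of this ball contains the closed polydisc around $\Phi(p)$ of radius $r=c_0\varepsilon^2\leq1$, for some small $c_0>0$. So
$$w=\big(\Phi-\Phi(p)\big)/r$$
is a chart near $\overline P$, lying over $X\setminus S_{k-1}$, with $w_j=\zeta_j/r$ for $j\leq m$ and $|\partial\zeta/\partial w|\lesssim1$.

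For $j\leq m$, the field $\xi_j=w_j\partial/\partial w_j$ annihilates $y\circ\pi$. Each $z_i\circ\pi$ is the product of $\zeta_1^{a_1}\cdots\zeta_m^{a_m}$ with a fixed holomorphic function, so $|\xi_j(z_i\circ\pi)|\lesssim|w^a|$. Since $|\delta\circ\pi|\gtrsim\varepsilon$ on $P$, Cramer's rule gives $|\xi_j|_\gamma\lesssim\varepsilon^{-1}|w^a|$. Thus the chart is adapted with $\Lambda\lesssim\varepsilon^{-1}$. By \eqref{eq:trace} and the mean value inequality,
$$|\tau_\ell(0)|\lesssim\varepsilon^{-1}\big(\|u\|+\|\dq_wu\|\big).$$

Write $\sigma(u)=s_u\,\zeta^{\ell+a-\one}d\zeta$, and put $b=n+\sum_j(\ell_j+a_j-1)$. Then $s_u(p)=r^{-b}J(p)\tau_\ell(0)$. Hence $\Delta^{2b+1}s_u$ is bounded on $C\cap\{\Delta\neq0\}$ near $p_0$, and so it extends holomorphically.

Finitely many such neighbourhoods cover the compact manifold $C$. So all $\sigma(u)$ are meromorphic sections of $L$ whose polar divisors are bounded by one divisor $B$ on $C$. They lie in the finite-dimensional space $H^0(C,L\otimes\OO(B))$.
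\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}

We impose finitely many conditions on $u\in V$, one after the other. For each component of $E$ that meets $\pi^{-1}(\Sigma_k)$, require $\sigma(u)=0$ for $\ell=1-a,\dots,-1$, in this order. By Lemma \ref{lem:key}, (H) then holds at all points of depth one and two over $\Sigma_k$. So $\sigma(u)$ is defined for the faces of codimension three, and we require that it vanishes too. Lemma \ref{lem:key} now gives (H) at all points over $\Sigma_k$. By Lemma \ref{lem:poles}, each condition has finite codimension. This proves that $H^{n,1}_s(X)$ is finite-dimensional.

As $X$ is compact, the conjugate Hodge star operator identifies $\dq_s$ on $(n,*)$-forms, up to sign, with the Hilbert space adjoint of $\dq_w$ on $(0,*)$-forms. So $\overline H{}^{0,q}_w(X)$ is dual to $\overline H{}^{n,n-q}_s(X)$, and it is finite-dimensional for $q=n-1$. Moreover, $\dq_s$ has closed range on $(n,0)$-forms, since $H^{n,1}_s(X)$ is finite-dimensional. Hence $\dq_w$ has closed range on $(0,n-1)$-forms, and $H^{0,n}_w(X)$ is dual to $\K_X^s(X)$, which is given by \eqref{eq:formula}.

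For an irreducible projective threefold, this covers $q=2$ and $q=3$. The case $q=1$ is \cite{OV1}, Theorem 1.1. For $q=0$, let $g$ be holomorphic and square-integrable on the regular part. Then $\pi^*(g\,dz_{i_1}\wedge dz_{i_2}\wedge dz_{i_3})$ is holomorphic on a resolution, for local ambient coordinates $z$. So the poles of $\pi^*g$ are bounded by a fixed divisor, and these functions form a finite-dimensional space. \qed

\end{document}
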